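\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hy}{\mathfrak{h}}
\newcommand{\Ends}{\operatorname{Ends}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Classification of Graph Braid Groups]{On the quasi-isometry and commensurability classes of graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The braid group $B_n\Gamma$ of a finite connected graph $\Gamma$ records the motions of $n$ unlabelled points which never collide. It is free unless $\Gamma$ has at least two vertices of degree three or more.

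We classify the braid groups of all such graphs up to abstract commensurability, once $n$ exceeds an explicit linear bound: any finite index subgroup, the pure braid group for instance, determines $n$ and the homeomorphism type of $\Gamma$. In the same range, and for graphs with at least three vertices of degree three or more, we give the quasi-isometry classification. A complete invariant consists of $n$ and the graph left after surplus leaves and loops are removed from $\Gamma$.
\end{abstract}

\keywords{graph braid groups, configuration spaces, quasi-isometry, commensurability}
\subjclass[2020]{Primary 20F65, 20F36; Secondary 57M15, 55R80}

\maketitle

\section{Introduction}

For a finite connected graph $\Gamma$, let $U\mathcal{C}^n\Gamma$ be the space whose points are the subsets of $\Gamma$ with exactly $n$ members. Its fundamental group $B_n\Gamma$ is the \emph{$n$-strand braid group} of $\Gamma$. Labelling the points gives a finite cover, and hence a finite index subgroup $PB_n\Gamma$, the \emph{pure braid group}. A vertex of $\Gamma$ is \emph{essential} if it has degree at least $3$.

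Ghrist \cite{Ghrist} proved that these spaces are aspherical, with homotopy dimension at most the number of essential vertices. He conjectured that graph braid groups are right-angled Artin groups. They do embed in such groups \cite{CW}, but Farley and Sabalka \cite{FS} showed by means of cohomology rings that the conjecture fails for most trees. Kim, Ko and Park \cite{KKP} later found all graphs for which it holds when $n\geq5$. Graph braid groups are therefore a family of their own, and one would like to tell its members apart.

\begin{question}\label{q:main}
When are $B_n\Gamma$ and $B_{n'}\Gamma'$ isomorphic? When are they commensurable, in the sense of having isomorphic finite index subgroups? When are they quasi-isometric?
\end{question}

The answers in the literature concern special graphs and few strands. Sabalka \cite{Sabalka} developed the methods of \cite{FS} to show that $B_nT$ determines the tree $T$ when $n$ is $4$ or $5$. Genevois \cite{Genevois} found the hyperbolic graph braid groups, and An and Oh \cite{AO1} found those quasi-isometric to free groups. The quasi-isometry problem for two strands was studied by Fernandes \cite{Fernandes} and Oh \cite{Oh}. The work closest to ours is that of An and Oh \cite{AO2}. They classify up to quasi-isometry the $4$-strand braid groups of trees, and the $2$-strand braid groups of trees with loops attached. The groups classified in \cite{Sabalka} and \cite{AO2} have dimension at most two.

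Here we treat arbitrary graphs, and thus groups of every dimension, under the assumption that there are enough strands. Let $\Gamma$ have $m\geq2$ essential vertices. After suppressing vertices of degree two, let $\mu$ be the largest number of edges joining two distinct essential vertices. We call the pair $(\Gamma,n)$ \emph{stable} if
$$ n\ \geq\ 3m+\max\{8,\mu\}. $$
For stable pairs, we prove that $B_n\Gamma$ and $B_{n'}\Gamma'$ are commensurable if and only if $n=n'$ and $\Gamma$ is homeomorphic to $\Gamma'$ (Theorem \ref{thm:comm}). In particular, this solves the isomorphism problem in the stable range for both the full and the pure braid groups.

The quasi-isometry classes are larger. Define $\Gamma^{\red}$ by the following changes at each essential vertex $v$. If there are loops at $v$, remove every leaf at $v$, and remove loops until at most two remain. If there are none, remove leaves at $v$ for as long as this keeps at least one leaf and keeps the degree at least $4$. For stable pairs with $m\geq3$, we prove that $B_n\Gamma$ and $B_{n'}\Gamma'$ are quasi-isometric if and only if $n=n'$ and $\Gamma^{\red}$ is homeomorphic to $\Gamma'^{\red}$ (Theorem \ref{thm:qi}). This also holds for $m=2$ in the absence of loops, but not in their presence (Example \ref{ex:dumbbell}). We do not claim that our bound on $n$ is optimal. Some bound is needed, since for $n=4$ whole branches of a tree can sometimes be removed without changing the quasi-isometry type \cite{AO2}.

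We outline the proof. Cutting the edges between essential vertices breaks $\Gamma$ into $m$ stars. Each distribution of the strands among the stars gives a product of $m$ trees in the universal cover of \'Swi\k{a}tkowski's cube complex \cite{Sw}. A theorem of Huang \cite{Huang} implies that a quasi-isometry matches up the products in which all factors branch. The idea of using the pattern of top-dimensional products as an invariant comes from \cite{BKS,Huang}, and in dimension two from \cite{Oh,AO2}. In our setting, sliding a cut past a strand shrinks one factor and enlarges another, and these inclusions reveal the edges between essential vertices. To recover $n$ we must also control products of lower dimension. The numbers of leaves and loops affect only the ranks of certain free groups. A quasi-isometry can alter those ranks, but a count of Euler characteristics shows that a commensuration cannot.

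Section \ref{sec:background} recalls what we need from coarse geometry. Section \ref{sec:pieces} introduces the product subcomplexes and describes their intersections. Section \ref{sec:qi} extracts invariants from a quasi-isometry. Section \ref{sec:class} constructs quasi-isometries and proves the two classification theorems.

\section{Background on Cube Complexes and Quasi-isometries}\label{sec:background}

\subsection{Basic Definitions}
We identify a CAT(0) cube complex with its vertex set, carrying the edge-path metric. We write $A\approx A'$ if two subsets are at finite Hausdorff distance, and say that $A$ is \emph{coarsely contained} in $A'$ if it lies in some neighborhood $N_r(A')$. The \emph{gate} of a vertex in a convex subcomplex is the nearest vertex of that subcomplex. The next lemma is standard; see \cite[Section 1]{HS} and \cite[Section 2]{Huang}.

\begin{lemma}\label{lem:gate}
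Let $C_1,C_2$ be convex subcomplexes, and let $C$ be the set of gates in $C_1$ of the vertices of $C_2$.
\begin{enumerate}
\item $C$ is convex. A hyperplane crosses $C$ if and only if it crosses both $C_1$ and $C_2$. If $C_1$ meets $C_2$, then $C=C_1\cap C_2$.
\item The hyperplanes separating a vertex of $C$ from its gate in $C_2$ are those separating $C_1$ from $C_2$. Each of them crosses every hyperplane of $C$.
\item $C\approx N_r(C_1)\cap N_r(C_2)$ for all large $r$. \qed
\end{enumerate}
\end{lemma}

We call $C$ the \emph{coarse intersection} of $C_1$ with $C_2$. By (3), a quasi-isometry that carries $C_1,C_2$ to convex subcomplexes, up to $\approx$, also respects their coarse intersection.

\subsection{Flats and Bilipschitz Maps}
A nonpositively curved cube complex is \emph{weakly special} if no hyperplane self-intersects or self-osculates.

\begin{theorem}[{\cite[Theorem 1.3]{Huang}}]\label{thm:huang}
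Let $X,X'$ be the universal covers of compact weakly special cube complexes of the same dimension $m$, and let $f:X\to X'$ be a quasi-isometry. There is a constant $R$ such that the image of every $m$-flat of $X$ is at Hausdorff distance at most $R$ from an $m$-flat of $X'$. \qed
\end{theorem}

\begin{theorem}[\cite{Whyte}]\label{thm:whyte}
If two connected non-amenable graphs of bounded degree are quasi-isometric, then there is a bilipschitz bijection between their vertex sets. \qed
\end{theorem}

In particular, the free groups $\F_r$ of finite rank $r\geq2$ are all bilipschitz equivalent, as was first proved by Papasoglu \cite{Papasoglu}.

\section{Product Subcomplexes of the Configuration Complex $K_n\Gamma$}\label{sec:pieces}

\subsection{Definitions and an Example}
Let $\Gamma$ be finite and connected, with no vertices of degree two. Let $V$ be its set of essential vertices, and assume $m=|V|\geq2$. Every edge is a \emph{loop}, a \emph{leaf} (an edge with an endpoint of degree one), or a \emph{core edge} (an edge joining distinct members of $V$). The core edges form a connected graph on $V$, the \emph{core}. Let $\mu(u,v)$ be the number of core edges joining $u$ and $v$. Write $a(v)$, $b(v)$, $\delta(v)$ for the numbers of leaves, loops and core edges at $v$. Then $v$ lies on $e=\delta+a+b\geq2$ edges and has degree $d=e+b$.

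For $S\subseteq V$, let $\Gamma_S$ consist of $S$ and all edges incident with $S$, where each core edge leaving $S$ is given a free end. We write $\Gamma_v$ for $\Gamma_{\{v\}}$.

The vertices of the cube complex $K_n\Gamma$ are the \emph{states}. A state assigns a number of strands to each edge and at most one strand to each $v\in V$, with $n$ strands in all. For each state, each occupied $v$ and each half-edge $h$ at $v$, there is a $1$-cell which takes the strand from $v$ along $h$ onto the edge containing $h$. This $1$-cell, traversed in either direction, is a \emph{move} with \emph{label} $h$ and \emph{color} $v$. A set of moves at a state spans a cube if their colors are distinct and no two of them remove the last strand from the same edge. This condition is checked on pairs, so links are flag. The complexes $K_k\Gamma_S$ are defined in the same way.

\begin{theorem}[\cite{Sw}]
$K_n\Gamma$ is a nonpositively curved cube complex of dimension $\min\{m,n\}$, homotopy equivalent to $U\mathcal{C}^n\Gamma$. \qed
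\end{theorem}

Parallel moves have equal labels, and distinct moves at one state have distinct labels. Hence $K_n\Gamma$ is weakly special.

Each $K_k\Gamma_v$ is a connected graph, so $B_k\Gamma_v$ is free. Let $\alpha(v)$ be the least $k$ for which this group is nontrivial, and $\beta(v)$ the least $k$ for which it is nonabelian. For $k\geq2$, adding a stationary strand to a core edge at $v$ embeds $K_{k-1}\Gamma_v$ in $K_k\Gamma_v$. Let $U_k$ be the union of these $\delta$ subgraphs. They meet pairwise, so $U_k$ is connected. For $j,k\geq1$, put
$$\rho(d,j;k)=\binom{k+j-2}{j-1}\left(d-2-\frac{j-1}{k}\right).$$

\begin{lemma}\label{lem:rank}
Let $v\in V$.
\begin{enumerate}
\item For $k\geq1$, $B_k\Gamma_v$ has rank $1+\rho(d,e;k)$. If this rank is positive, it exceeds the rank of $B_{k-1}\Gamma_v$.
\item The pair $(\alpha,\beta)$ is $(1,1)$ if $b\geq2$; $(1,2)$ if $b=1$; $(2,2)$ if $b=0$ and $d\geq4$; and $(2,3)$ if $b=0$ and $d=3$.
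\item For $k\geq2$, let $r_k=\chi(U_k)-\chi(K_k\Gamma_v)$. If $a+b=0$, then $r_k=0$. If $a+b>0$, then $r_k\geq1$, and $r_k\geq2$ when $d\geq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $t^k$ in $(1-(d-1)t)/(1-t)^j$ is $-\rho(d,j;k)$. For $j=e$ this series counts the cells of the graphs $K_k\Gamma_v$ with sign (cf.\ \cite{Gal}). This gives the rank, and shows that it grows by $\rho(d,e-1;k)$ from $k-1$ to $k$. The increment is $b$ for $k=1$ and is positive for $k\geq2$. When $b=0$, the rank at $k=2$ is $\binom{d-1}{2}$. Parts (1) and (2) follow.

The cells outside $U_k$ are counted by the series with $j=a+b$. If $j=0$, this gives $r_k=0$. Otherwise $1\leq j\leq d-1$ and $r_k=\rho(d,j;k)$. For $j=1$ this is $d-2$. For $j\geq2$ the binomial coefficient is at least $2$ and the other factor is at least $(d-2)/2$. So $r_k\geq d-2$ in both cases.
\end{proof}

Let $G=B_n\Gamma$, and let $X$ be the universal cover of $K_n\Gamma$. Hyperplanes of color $v$, or \emph{$v$-hyperplanes}, are pairwise disjoint, so they are dual to a tree $T_v$. This embeds $X$ isometrically in $\prod_{v\in V}T_v$, and the image is closed under coordinatewise medians. Given $S\subseteq V$, we write points as $(p,z)$, where $p$ lists the coordinates in $S$. Taking a median gives the following rule.
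\begin{equation}\label{eq:median}
\begin{gathered}
\text{If $(p,z_1),(p,z_2),(q,z)\in X$ and $z$ is between $z_1$ and $z_2$,}\\
\text{then $(p,z)\in X$.}
\end{gathered}
\end{equation}

Let $h$ be a half-edge at $v$ of a core edge, and let $\bar h$ be the opposite half-edge. Since $X$ is simply connected, there is a function $y_h:X\to\Z$ which increases by one when a strand leaves $v$ along $h$, and is unchanged by moves with other labels. It depends only on the coordinate in $T_v$, and each element of $G$ changes it by a constant. We normalize so that $y_h+y_{\bar h}$ is the number of strands on the edge. In particular,
\begin{equation}\label{eq:pos}
y_h+y_{\bar h}\geq0\quad\text{on }X.
\end{equation}
Let $\partial S$ be the set of such $h$ with $h$ at a vertex of $S$ and $\bar h$ at a vertex outside $S$.

\begin{definition}\label{def:piece}
Fix a partition $V=S_1\sqcup\dots\sqcup S_r$ and a point $x\in X$. A \emph{cut} at $x$ is a family of integers $c_h$, for $h\in\bigcup\partial S_i$, with $c_h+c_{\bar h}=0$ and $c_h\leq y_h(x)$. We picture each edge between different parts as severed, with $y_h-c_h$ of its strands on the side of $h$. Let $k_i$ be the resulting number of strands in $\Gamma_{S_i}$, so that $\sum k_i=n$. Rejoining the edges defines a map
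$$K_{k_1}\Gamma_{S_1}\times\dots\times K_{k_r}\Gamma_{S_r}\longrightarrow K_n\Gamma.$$
It embeds each link as a full subcomplex, so it is a local isometry. Its lift through $x$ is a convex subcomplex $Q_1\times\dots\times Q_r$ of $X$, where $Q_i\subseteq\prod_{v\in S_i}T_v$. This subcomplex is the component of $\{y\geq c\}$ containing $x$.

We call $Q_i$ an \emph{$S_i$-piece}, with \emph{corner} $(c_h)_{h\in\partial S_i}$ and \emph{weight} $k_i$. If all parts are singletons, the product is a \emph{box}, and its factors are \emph{$v$-pieces}.
\end{definition}

The piece $Q_i$ consists of what can be reached from $x$ by moves with colors in $S_i$ while keeping $y\geq c$. Thus it depends only on $x$, $S_i$ and the corner. It is the universal cover of a component of $K_{k_i}\Gamma_{S_i}$. The fundamental group of that component is a subgroup of $G$ which acts cocompactly on $Q_i$ and fixes the other $Q_j$ pointwise.

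Any one severed edge can be emptied of strands, so $c_h=\min_{Q_i}y_h$. Hence a piece determines its corner and weight. The labels of the moves available at a point of a piece depend only on that point and on the corner. It follows that the $S$-pieces contained in an $S$-piece $Q$ with corner $c$ are the components of the sets $Q\cap\{y\geq c'\}$, for $c'\geq c$. We call them \emph{subpieces}. The weight of such a subpiece is smaller than that of $Q$ by $\sum(c'_h-c_h)$.

\begin{example}
Let $T_{min}$ be the tree of \cite{FS}, with a central trivalent vertex $v$ joined to three other trivalent vertices. A $v$-piece of weight $0$ is a point, and one of weight $1$ is a tripod. The graph $K_2\Gamma_v$ is a hexagon with three pendant edges, so a $v$-piece of weight $2$ has two ends. The graph $K_3\Gamma_v$ is the union of three copies of $K_2\Gamma_v$, one for each edge at $v$. The lifts of these copies are the maximal proper subpieces of a $v$-piece of weight $3$.
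\end{example}

\subsection{Intersections of Pieces}
For a $v$-piece $P$, put $P^\perp=\{z: P\times\{z\}\subseteq X\}$.

\begin{lemma}[Properties of pieces]\label{lem:big}~
\begin{enumerate}
\item If two $S$-pieces meet, their intersection is an $S$-piece.
\item If $P_1,P_2$ are $v$-pieces, $P_1$ is unbounded, and $\Ends P_1\subseteq\Ends P_2$, then $P_1\subseteq P_2$.
\item Every product of subtrees $\prod A_v$ contained in $X$ lies in a box.
\item If $P$ is a $v$-piece, then $P\times P^\perp$ is one of the products of Definition \ref{def:piece}, for the partition $\{v\}\sqcup(V-\{v\})$.
\item $G$ acts transitively on the boxes with given weights $(k_v)$, and the stabilizer of such a box is $\prod_v B_{k_v}\Gamma_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $Q_i\times\{z_i\}\subseteq X$ for $i=1,2$, and $q\in Q_1\cap Q_2$. A geodesic from $(q,z_1)$ to $(q,z_2)$ has the form $(q,z(t))$. For $h\in\partial S$, let $c_h$ be the maximum of the two corners at $h$ and the numbers $-y_{\bar h}(z(t))$. By \eqref{eq:pos}, this defines a cut at each point of the geodesic, for the partition $S\sqcup(V-S)$. So the geodesic lies in a single product $Q\times\bar Q$ in which $Q$ has corner $c$, and $Q\subseteq Q_1\cap Q_2$.

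Conversely, let $p\in Q_1\cap Q_2$. By \eqref{eq:median}, every $(p,z(t))$ is in $X$, so $y(p)\geq c$. If $p_1$ lies on a geodesic of $Q_1$ from $q$ to $p$, then \eqref{eq:median}, applied to $V-S$, gives $(p_1,z_2)\in X$. This point is in $Q_2\times\{z_2\}$ by convexity. Thus $Q_1\cap Q_2$ is connected and lies in $\{y\geq c\}$, so it equals $Q$.

(2) By (1), $P_1\cap P_2$ is a subpiece of $P_1$, and it contains every line of $P_1$. If $P_1$ has weight $k$, a proper subpiece covers a connected subgraph of $K_k\Gamma_v$ of smaller rank, by Lemma \ref{lem:rank}(1). Such a subgraph omits part of some cycle, so a proper subpiece does not contain every line.

(3) By \eqref{eq:pos}, each $y_h$ has a minimum $c_h$ on the product, and $c_h+c_{\bar h}\geq0$. Lower some $c_h$ until these sums vanish. The product is connected and lies in $\{y\geq c\}$.

(4) Let $P\times Q$ be a product of the stated kind, with cut $c$. Clearly $Q\subseteq P^\perp$. Let $z_1\in Q$, $z_2\in P^\perp$ and $p\in P$, and take a geodesic $(p,z(t))$ from $(p,z_1)$ to $(p,z_2)$. By \eqref{eq:median}, $P\times\{z(t)\}\subseteq X$. So \eqref{eq:pos} gives $y_{\bar h}(z(t))\geq-c_h$ for all $h\in\partial\{v\}$ and all $t$. Hence $z_2\in Q$.

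(5) The boxes in question are the lifts of one map with connected domain, which gives transitivity. If $g$ stabilizes a box $D$, it preserves the minimum of each $y_h$ on $D$, and so it preserves $y_h$. Since $g$ also preserves states and labels, it is a deck transformation of $D\to\prod K_{k_v}\Gamma_v$. As $G$ acts freely on $X$, the claim follows.
\end{proof}

We regard an $S$-piece $Q$ as a convex subset of $X$ by choosing a copy $Q\times\{z\}$. Different copies are at finite Hausdorff distance and are crossed by the same hyperplanes. For a $u$-piece $P$, the \emph{shadow} of $P$ on $Q$ is the coarse intersection of $Q\times\{z\}$ with $\{p\}\times P^\perp$, where $p\in P$. Up to $\approx$, it does not depend on $p$ or $z$.

\begin{lemma}\label{lem:shadow}
Let $Q$ be an $S$-piece and $P$ a $u$-piece, where $u\notin S$.
\begin{enumerate}
\item If no hyperplane with color in $S$ separates $Q\times\{z\}$ from $\{p\}\times P^\perp$, then the shadow is a subpiece of $Q$.
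\item Suppose that $P$ is unbounded, and that $P$ and $Q$ are factors of one product as in Definition \ref{def:piece}. Let $h\in\partial S$ with $\bar h$ at $u$. If $Q_0$ is a proper subpiece of $Q$ whose corner differs from that of $Q$ only at $h$, then $Q_0$ is the shadow of $gP$ on $Q$ for some $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $C=\{p\}\times P^\perp$. By Lemma \ref{lem:gate}(2), there is a fixed $z_2$ such that each point $(q,z)$ of the shadow has gate $(q,z_2)$ in $C$. Conversely, if $q\in Q$ and $(q,z_2)\in C$, then the gate of $(q,z_2)$ in $Q\times\{z\}$ is $(q,z)$. So the shadow is $Q\cap\{q:(q,z_2)\in C\}$. The second set is connected, by convexity, and is closed under exactly those moves with colors in $S$ that respect the corner of $P^\perp$. It is therefore an $S$-piece, and Lemma \ref{lem:big}(1) applies.

(2) Let $c$ be the cut, and let $Q_0$ have corner $c_h+i$ at $h$. Choose $x=(q,z)$ in the product with $q\in Q_0$. Let $P^+\supset P^-\supseteq P$ be the $u$-pieces through $x$ obtained by lowering the corner of $P$ at $\bar h$ by $i$ and by $i-1$. Then $Q_0$ and $P^+$ are factors of one product. By Lemma \ref{lem:rank}(1), the free group acting on $P^+$ contains an element $g$ with $gP^-\neq P^-$. This element fixes $Q_0$ pointwise.

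The set $C=\{gz_u\}\times(gP)^\perp$ contains $Q_0\times\{gz\}$. By (1), the shadow of $gP$ is a subpiece containing $Q_0$. Let $q_1$ be a point of the shadow, and take a geodesic from $(q_1,z)$ to its gate in $C$. Its $S$-coordinates are constant, while its $u$-coordinate travels within $P^+$ from $P^-$ to $gP^-$. These are distinct components of $P^+\cap\{y_{\bar h}>-c_h-i\}$. So $y_{\bar h}=-c_h-i$ somewhere on the geodesic, and \eqref{eq:pos} gives $y_h(q_1)\geq c_h+i$. Hence the shadow is $Q_0$.
\end{proof}

\section{Quasi-isometry Invariants of $B_n\Gamma$}\label{sec:qi}

In this section $(\Gamma,n)$ and $(\Gamma',n')$ are stable, and $f:X\to X'$ is a quasi-isometry. Primes refer to $\Gamma'$. Put $N=n-\sum_v\beta(v)$. Since $\beta\leq3$, we have $N\geq\max\{8,\mu\}$.

\subsection{Bushy Boxes}
The \emph{level} of a $v$-piece is its weight minus $\beta(v)$. The levels of the factors of any box add up to $N$. A box is \emph{bushy} if all of these levels are nonnegative, or equivalently if every factor has infinitely many ends. A $v$-piece is \emph{visible} if it is a factor of a bushy box.

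Let $\prod P_s$ be a box, and let $h$ be the half-edge at $u$ of a core edge from $u$ to $v$. Let $P_0$ be a subpiece of $P_u$ whose corner is larger by one at $h$ and unchanged elsewhere. Such subpieces exist if $P_u$ has positive weight. Take a point of the box with $u$-coordinate in $P_0$, raise $c_h$ by one, and lower $c_{\bar h}$ by one. In the new box, $P_u$ has been replaced by $P_0$, the factor $P_v$ has been enlarged, and the other factors are unchanged. We call this a \emph{transfer} from $u$ to $v$.

Repeated transfers show that a subpiece of a visible piece is visible if its level is nonnegative. Consequently, the level of a visible piece is the greatest length of a strictly descending chain of visible pieces starting from it.

Two bushy boxes \emph{overlap} if, for each $v$, their $v$-factors have an end in common. A \emph{cluster} is a class of the equivalence relation generated by overlapping. Bushy boxes related by a transfer overlap. Since the core is connected, each cluster contains boxes with any prescribed nonnegative levels adding up to $N$.

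\begin{proposition}\label{prop:boxes}
We have $m=m'$. There are bijections $D\mapsto D'$ between bushy boxes and $P\mapsto P'$ between visible pieces with the following properties.
\begin{enumerate}
\item The factors of $D'$ are the images of the factors of $D$.
\item $f$ induces a bijection between the sets of ends of visible pieces, which carries $\Ends P$ onto $\Ends P'$.
\item $f(P\times P^\perp)\approx P'\times P'^\perp$ and $f(P^\perp)\approx P'^\perp$.
\item Let $\emptyset\neq S\subsetneq V$, and let $Q$ be the $S$-piece through a point of $D$ with corner given by the cut of $D$. Define $Q'$ in the same way from the corresponding factors of $D'$. Then $f(Q)\approx Q'$. In particular, $f(P)\approx P'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $X$ contains an $m$-flat and lies in a product of $m$ trees, so its asymptotic dimension is $m$. Thus $m=m'$, and Theorem \ref{thm:huang} applies. An $m$-flat is a convex subcomplex, and every $m$-cube has one direction of each color. So each $m$-flat is a product of lines $\ell_v\subseteq T_v$, and the coarse intersection of two is a product of intervals.

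(1) and (2). Call a geodesic ray or line \emph{singular} if its moves all have one color. Two singular rays are at finite Hausdorff distance exactly when they define the same end of the same tree $T_v$. Let $D=\prod P_v$ be bushy. Up to $\approx$, each singular ray or line of $D$ is the coarse intersection of two $m$-flats of $D$. Its image is then a product of intervals quasi-isometric to a ray or line, and so it is again singular up to $\approx$. This defines $f$ on the ends of the $P_v$. Any two ends of $P_v$ are joined by a line, so they all go to ends of a single tree $T'_{\sigma(v)}$.

Let $\prod\ell_v$ be a flat in $D$, and let $\ell'_v$ be the line joining the images of the ends of $\ell_v$. The $m$ lines $\ell'_v$ are distinct, and each is coarsely contained in the flat given by Theorem \ref{thm:huang}. They must be its $m$ factors. Hence $\sigma$ is a bijection and $\prod\ell'_v\subseteq X'$. As the $\ell_v$ vary, these flats fill out a product of subtrees. By Lemma \ref{lem:big}(3), it lies in a box $D'$, which is necessarily bushy.

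Applying a quasi-inverse of $f$ to $D'$ in the same way gives a box $\prod P''_v$ with $\Ends P_v\subseteq\Ends P''_v$. Then $P_v\subseteq P''_v$ by Lemma \ref{lem:big}(2). The weights of both boxes add up to $n$, so $P_v=P''_v$. Therefore $f$ maps $\Ends P_v$ onto the set of ends of a factor $P'_v$ of $D'$. An unbounded piece is determined by its ends, so $P'_v$ depends only on $P_v$. The quasi-inverse gives the inverse correspondences.

(3) Let $\ell$ be a line in $P$. Some subgroup of $G$ fixes $P$ pointwise and acts cocompactly on $P^\perp$. So every point of $\ell\times P^\perp$ is near an $m$-flat with factor $\ell$, lying in a bushy box with factor $P$. The image of this flat is within $R$ of a flat in $\ell'\times P'^\perp$. Arguing symmetrically, we get $f(\ell\times P^\perp)\approx\ell'\times P'^\perp$, with a bound independent of $\ell$. The lines of $P$ are coarsely dense in $P$, and likewise for $P'$, so the first assertion follows by taking the union over $\ell$. The second follows by taking the coarse intersection for two lines with four distinct ends.

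(4) Let $x=(q,z)\in D$. The intersection of the sets $\{x_u\}\times P_u^\perp$, over $u\notin S$, is convex and contains $Q\times\{z\}$. On it, the coordinates outside $S$ equal $z$ and $y\geq c$. So it is $Q\times\{z\}$. The same holds in $X'$, and (3) applies.
\end{proof}

By Lemma \ref{lem:big}(2), the correspondence preserves inclusions of visible pieces. It therefore preserves levels, and $N=N'$. It also preserves overlaps, and the bijection $\sigma:V\to V'$ is the same for overlapping boxes. For the rest of this section, we fix a cluster $\C$, with image $\C'$, and use its bijection $\sigma$ to identify $V$ with $V'$.

\subsection{Recovering the Core}

\begin{proposition}\label{prop:core}
For distinct $u,v\in V$:
\begin{enumerate}
\item $\mu(u,v)=\mu'(u,v)$;
\item $a(v)+b(v)=0$ if and only if $a'(v)+b'(v)=0$;
\item $\beta(v)-\alpha(v)=\beta'(v)-\alpha'(v)$.
\end{enumerate}
\end{proposition}

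\begin{proof}
We describe each quantity in terms that Proposition \ref{prop:boxes} preserves.

(1) Consider boxes $\prod P_s$ and $\prod\tilde P_s$ in $\C$ with $\tilde P_u\subseteq P_u$, and $\tilde P_s=P_s$ for $s\neq u,v$. Count the visible pieces that lie between $\tilde P_u$ and $P_u$ and have level one less than that of $P_u$. There is one for each half-edge $h$ at which the corners of $P_u$ and $\tilde P_u$ differ. The two cuts then differ at $\bar h$ as well, so $\bar h$ is at $v$. Hence the count is at most $\mu(u,v)$. This value is attained by starting with level $N\geq\mu$ at $u$, and making one transfer along each edge from $u$ to $v$.

(2) Let $P$ be the $v$-factor of a box in $\C$, chosen to have level $2$, and let $k$ be its weight. Form a graph whose vertices are the subpieces of level $1$, two of them being adjacent if they share an end. Two such subpieces that meet have a common subpiece of level $0$, and so are adjacent. The union of these subpieces is the preimage of $U_k$ under the universal covering $P\to K_k\Gamma_v$. So our graph is connected exactly when $U_k$ carries the whole fundamental group. By Lemma \ref{lem:rank}(3), this means $a+b=0$.

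(3) The difference $\beta-\alpha$ is $0$ or $1$. Let $P$ be the $v$-factor of a box in $\C$, now of level $0$. We claim that the difference is $1$ if and only if some visible piece has a shadow on $P$ that is quasi-isometric to a line. If the difference is $1$, a maximal proper subpiece of $P$ is quasi-isometric to a line, and it is such a shadow by Lemma \ref{lem:shadow}(2).

Conversely, suppose the shadow of $\tilde P$ is crossed by a $v$-hyperplane. Then $\tilde P$ does not have color $v$. By Lemma \ref{lem:gate}(2), no $v$-hyperplane separates $P$ from $\tilde P^\perp$. So the shadow is a subpiece, by Lemma \ref{lem:shadow}(1). If $\alpha=\beta$, then $P$ has infinitely many ends and its proper subpieces are bounded.
\end{proof}

\subsection{Recovering the Number of Strands}
Levels determine weights only up to the constants $\beta(v)$. To find these, we use products in which some vertex has been deprived of its strands.

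\begin{proposition}\label{prop:beta}
If $m\geq3$, then $\beta(w)=\beta'(w)$ for every $w\in V$.
\end{proposition}

\begin{proof}
By symmetry, it is enough in each case to show that $\beta(w)\leq\beta'(w)$.

\emph{Case 1: $w$ has two distinct neighbors $u,u_1$ in the core.} Choose $D_0\in\C$ with level $N$ at $u_1$. Make $\beta(w)$ transfers from $w$ to $u$, obtaining a box $D=\prod P_s$ of weight zero at $w$. Each $P_s$ with $s\neq w$ is visible, since $\beta(w)$ further transfers from $u_1$ to $w$ give a bushy box with factor $P_u$, and the other $P_s$ are factors of $D_0$. Each of them contains the $s$-factor of $D_0$, so $P'_s$ has color $s$. Their levels add up to $N+\beta(w)$.

The box $D$ lies in every $P_s\times P_s^\perp$. So $f(D)$ is coarsely contained in the iterated coarse intersection $C$ of the sets $P'_s\times P_s'^\perp$, $s\neq w$. In $P'_s\times P_s'^\perp$, every $s$-hyperplane crosses every hyperplane of another color. Thus any two hyperplanes of $C$ with different colors cross, and $C$ is a product of subtrees. By Lemma \ref{lem:big}(3), $C$ lies in a box. The $s$-factor of this box has all the ends of $P'_s$, so it contains $P'_s$. Its $w$-factor has level at least $-\beta'(w)$. Adding levels gives $N+\beta(w)-\beta'(w)\leq N$.

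\emph{Case 2: $w$ has only one neighbor $v$.} Since $m\geq3$, the vertex $v$ has another neighbor $u$. By Case 1 and Proposition \ref{prop:core}(3), $\alpha(v)$ and $\beta(v)$ are the same in both graphs. Put $j_0=1$ if there is a loop at $v$ or $\mu(v,w)\geq2$, and $j_0=2$ otherwise. This number is also the same in both graphs. Let $S=\{v,w\}$. We begin with two observations, valid in both $X$ and $X'$.

\begin{enumerate}
\item[(a)] If a $v$-hyperplane $\hy$ crosses an $S$-piece $A$, then every $w$-hyperplane crossing $\hy$ crosses $A$.
\item[(b)] Every $w$-piece of weight at most $\beta(v)+\beta(w)$ lies in a visible piece.
\end{enumerate}

For (a), take a move of $A$ dual to $\hy$, and let $x$ be the endpoint at which $v$ is occupied. The side of the carrier of $\hy$ containing $x$ consists of all points reached from $x$ without moves of color $v$. No core edge joins $w$ to $V-S$, so this side is the product of a $w$-piece and a $(V-S)$-piece. The $w$-piece consists of the points reached from $x$ by moves of color $w$. These lie in $A$, because $\partial S$ has no half-edge at $w$. For (b), start with any box having the given factor, and make transfers into $w$ if its level is negative. The level at $w$ is now between $0$ and $3$. The core minus $w$ is connected, so transfers away from $w$'s edges can make all other levels nonnegative.

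\emph{A chain of shadows in $X$.} Choose $D=\prod P_s$ in $\C$ with level zero at $v$ and $w$. Let $Q$ and $Q'$ be the $S$-pieces of Proposition \ref{prop:boxes}(4). Their weights are $J=\beta(v)+\beta(w)$ and $J'=\beta(v)+\beta'(w)$. Let $h$ be a half-edge at $v$ leading to $u$, and choose $q\in Q$ with all $J$ strands on the edge of $h$. Raising the corner at $h$ gives subpieces through $q$,
$$Q=Q_J\supset Q_{J-1}\supset\dots\supset Q_{j_0},$$
where $Q_j$ has weight $j$. By Lemma \ref{lem:shadow}(2), each $Q_j$ with $j<J$ is the shadow on $Q$ of a visible $u$-piece $\tilde P_j$. Since $\tilde P_j$ is unbounded and has color $u$, it is not coarsely contained in $Q$.

The moves of color $v$ starting from $q$ in $Q_{j+1}$ sweep out a $v$-piece of weight $j+1\geq2$, which is unbounded. It meets $Q_j$ in a proper subpiece. By Lemma \ref{lem:big}(2), $Q_{j+1}\not\approx Q_j$.

We claim that $Q_{j_0}$, and hence each $Q_j$, is not coarsely contained in any visible piece. If $j_0=1$, let one strand circle repeatedly around a cycle of $\Gamma_S$ through $v$. If $j_0=2$, let two strands be exchanged repeatedly using three edges at $v$, only one of which can lead to $w$. In either case we get a geodesic ray in $Q_{j_0}$. Infinitely often it makes a move of color $v$ while no other strand is on $w$ or on an edge at $w$. By the proof of (a), the hyperplanes dual to these moves cross no $w$-hyperplane. Now if a geodesic ray is coarsely contained in a convex subcomplex, all but finitely many of its hyperplanes cross that subcomplex. Every $v$-hyperplane of a visible piece crosses a $w$-hyperplane, so the claim follows.

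\emph{The image of the chain.} We construct $S$-pieces $Q'=A_J\supsetneq\dots\supsetneq A_{j_0}$, all of weight at least $j_0$, with $f(Q_j)\approx A_j$. This will give $J'\geq J$, as required. Note that $J'\geq2\geq j_0$. Given $A_{j+1}$, let $A_j$ be the shadow of $\tilde P'_j$ on it. Then $f(Q_j)\approx A_j$ by Proposition \ref{prop:boxes}(3). So $A_j\neq A_{j+1}$, and $A_j$ is not coarsely contained in a visible piece. By (b), $A_j$ is crossed by some $v$-hyperplane $\hy$.

The piece $\tilde P'_j$ does not have color $v$, since $\hy$ crosses $\tilde P_j'^\perp$. If it had color $w$, its hyperplanes would all cross $\hy$, and hence $A_{j+1}$ by (a). It would then be coarsely contained in $Q'$, which is not the case. A hyperplane separating $A_{j+1}$ from $\tilde P_j'^\perp$ crosses $\hy$, so its color is not $v$, and by (a) its color is not $w$. Lemma \ref{lem:shadow}(1) now shows that $A_j$ is a subpiece.

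Its weight is positive, since it contains a move. If its weight is less than $j_0$, then the weight is $1$ and $j_0=2$. But then all cycles of $\Gamma'_S$ are loops at $w$, so $A_j$ is at finite Hausdorff distance from a $w$-piece of weight one. This is excluded by (b).
\end{proof}

\section{The Classification of Graph Braid Groups}\label{sec:class}

\subsection{Preliminaries on Amalgams}
In this subsection $n$ is arbitrary. Fix $v\in V$ with $a(v)+b(v)>0$, and a core edge $e_0$ at $v$. Let $\Gamma_0$ be $\Gamma$ with the leaves and loops at $v$ deleted. Define $K_n\Gamma_0$ as before, keeping $v$ in $V$ whatever its degree, and put $G_0=\pi_1K_n\Gamma_0$. Let $\Lambda=\Gamma_{V-\{v\}}$. For $1\leq k\leq n$, adding $k$ strands to $e_0$ gives a local isometry $K_{n-k}\Lambda\to K_n\Gamma_0$. Let $\mathcal H_k$ be the resulting family of subgroups of $G_0$, one for each component of $K_{n-k}\Lambda$. None of these objects depends on $a(v)$ or $b(v)$. Put $r_1=b(v)$, and for $k\geq2$ let $r_k$ be as in Lemma \ref{lem:rank}(3).

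\begin{lemma}\label{lem:split}
$B_n\Gamma$ is obtained from $G_0$ by amalgamating a copy of $H\times\F_{r_k}$ along $H$, for each $1\leq k\leq n$ and each $H\in\mathcal H_k$.
\end{lemma}

\begin{proof}
We use a cellular form of the gluing formula of \cite{ADK}. Let $M$ be the free commutative monoid on the core edges at $v$. It acts, by adding strands, on $Y=\bigsqcup_kK_k\Gamma_v$ and on $W=\bigsqcup_kK_k\Lambda$. The cells of $Y$ form a free $M$-set, whose basis consists of the cells with no stationary strand on a core edge. Comparing cells, we see that $\bigsqcup_nK_n\Gamma=W\times_MY$. Let $Y_0\subseteq Y$ consist of the cells in which no strand uses a leaf or loop of $\Gamma$. Then $\bigsqcup_nK_n\Gamma_0=W\times_MY_0$.

Let $Y_k$ be the $M$-subgraph generated by $Y_0$ and the cells with at most $k$ strands. The $k$-strand part of $Y_{k-1}$ is $U_k$ if $k\geq2$, and is a tree $U_1$ if $k=1$. Thus $Y_k$ is obtained from $Y_{k-1}$ by attaching $M\times K_k\Gamma_v$ along $M\times U_k$. Since $U_k$ is connected, $K_k\Gamma_v$ is homotopy equivalent, relative to $U_k$, to the wedge of $U_k$ and a rose $R_k$ with $r_k$ petals. We take the wedge point to be the state with all $k$ strands on $e_0$, which lies in $Y_0$.

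By induction, $Y_n$ is homotopy equivalent to $Y_0$ with each $M\times R_k$, $k\leq n$, attached along the $M$-orbit of this state. The maps and homotopies commute with $M$, fix $Y_0$, and preserve the number of strands. Apply $W\times_M-$ and take the part with $n$ strands. We find that $K_n\Gamma$ is homotopy equivalent to $K_n\Gamma_0$ with each $K_{n-k}\Lambda\times R_k$ attached along $K_{n-k}\Lambda$. Van Kampen's theorem completes the proof.
\end{proof}

The next two lemmas allow us to change the ranks $r_k$. They are in the spirit of Papasoglu and Whyte \cite{PW}; An and Oh \cite{AO2} use related relative constructions for two strands.

\begin{lemma}\label{lem:amalgam}
Let $A,L,L'$ be finitely generated groups, where $H\times C\leq A$ and $C$ is a subgroup of both $L$ and $L'$. Suppose that $\theta:L\to L'$ is a bilipschitz bijection with $\theta(1)=1$ and $\theta(lc)=\theta(l)c$ for all $l\in L$, $c\in C$. Then $A*_{H\times C}(H\times L)$ and $A*_{H\times C}(H\times L')$ are bilipschitz equivalent.
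\end{lemma}

\begin{proof}
Choose transversals $\Sigma$ for $A/(H\times C)$ and $\Omega$ for $L/C$, both containing $1$. Then $\theta(\Omega)$ is a transversal for $L'/C$. Each element of the first group has a unique expression $s_1l_1\cdots s_kl_k\,g$, with $k\geq0$, $g\in A$, $l_i\in\Omega-\{1\}$, $s_i\in\Sigma$, and $s_i\neq1$ for $i\geq2$. Replacing each $l_i$ by $\theta(l_i)$ gives a bijection onto the second group, which commutes with right multiplication by $A$.

Every left coset of $H\times L$ has a representative $p=s_1l_1\cdots l_{k-1}s_k$ of the above form. On this coset the bijection is $plh\mapsto p'\theta(l)h$, for a fixed $p'$. So right multiplication by a generator of $A$ or of $L$ moves the image a bounded distance. The inverse bijection is of the same kind.
\end{proof}

\begin{lemma}\label{lem:slide}
A map $\theta$ as in Lemma \ref{lem:amalgam} exists in each of these cases:
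\begin{enumerate}
\item $C=1$, $L=\F_r$ and $L'=\F_{r'}$, with $r,r'\geq2$;
\item $C=\Z$, $L=C*\Z$ and $L'=C*\F_r$, with $r\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Theorem \ref{thm:whyte}. For (2), write $C=\langle s\rangle$ and $L=\langle s,t\rangle$, and root the Cayley tree at $1$. The \emph{top} of an $s$-line is its vertex nearest the root. On each $s$-line, with top $g$, slide both $t$-edges at $gs$ to $g$, and slide one $t$-edge at $gs^2$ to $gs$. We get a new tree on the same vertex set, and the identity map is bilipschitz.

Each top now meets four $t$-edges. Every other vertex meets one or two, and these lead away from the root to tops. So each vertex lies in a component of $t$-edges in which all degrees are $4$, with at most one exception of degree $1$ or $2$. There are three such trees up to isomorphism. By Theorem \ref{thm:whyte}, we may replace each component by a Cayley tree of $\F_r$ on the same vertices, with uniform bilipschitz constants. In the resulting tree, each vertex lies on one oriented $s$-line and one Cayley tree of $\F_r$. It is thus the Cayley tree of $C*\F_r$. The $s$-edges were never moved, so this identification is the required $\theta$.
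\end{proof}

\begin{proposition}\label{prop:reduce}
For every $n$, the groups $B_n\Gamma$ and $B_n\Gamma^{\red}$ are bilipschitz equivalent.
\end{proposition}

\begin{proof}
We reduce one vertex $v$ at a time. If anything is removed at $v$, then $d\geq4$ beforehand, and $a+b>0$ both before and after. By Lemma \ref{lem:split}, the two groups differ only in the ranks $r_k$. The two values of $r_1=b$ are equal or both at least $2$. If $v$ still has degree at least $4$ after the reduction, the other ranks are all at least $2$, by Lemma \ref{lem:rank}(3). We then change one amalgamated factor at a time, using Lemmas \ref{lem:amalgam} and \ref{lem:slide}(1).

The reduced degree is $3$ only if $\delta=b=1$. In that case $\Lambda$ is connected, each $\mathcal H_k$ has a single member $H_k$, and we may take $H_k\leq H_1$. We must change $r_k$ to $\rho(3,1;k)=1$ for each $k\geq2$. Let $A$ be the amalgam of all the other factors. It contains $H_k\times C$, where $C=\F_{r_1}=\Z$, and
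$$A*_{H_k}(H_k\times\F_r)=A*_{H_k\times C}\big(H_k\times(C*\F_r)\big).$$
Now use Lemmas \ref{lem:amalgam} and \ref{lem:slide}(2).
\end{proof}

\subsection{Which Graph Braid Groups Are Quasi-isometric?}

\begin{theorem}\label{thm:qi}
Let $(\Gamma,n)$ and $(\Gamma',n')$ be stable. Suppose that $\Gamma$ has at least three essential vertices, or that neither graph has a loop. Then $B_n\Gamma$ and $B_{n'}\Gamma'$ are quasi-isometric if and only if $n=n'$ and $\Gamma^{\red}$ is homeomorphic to $\Gamma'^{\red}$.
\end{theorem}

\begin{proof}
($\Leftarrow$) This is Proposition \ref{prop:reduce}.

($\Rightarrow$) Proposition \ref{prop:core} gives an isomorphism of cores which preserves $\beta-\alpha$ and the condition $a+b=0$. It also preserves $\beta$. For $m\geq3$ this is Proposition \ref{prop:beta}, and in the absence of loops it holds because $\alpha=2$ everywhere. Hence $n=N+\sum\beta(v)=n'$. By Lemma \ref{lem:rank}(2), the pair $(\alpha,\beta)$ determines $\min\{b,2\}$, and when $b=0$ it determines whether $d=3$. Together with $\delta$ and the condition $a+b=0$, this determines the leaves and loops of $\Gamma^{\red}$ at each vertex.
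\end{proof}

\begin{example}\label{ex:dumbbell}
The theorem fails for two essential vertices if loops are allowed. Let $\Gamma$ be the tree shaped like the letter H, and let $\Gamma'$ consist of two loops joined by an edge. By Lemma \ref{lem:split}, $B_n\Gamma$ is the right-angled Artin group on generators $u_k,w_l$, $2\leq k,l\leq n$, in which $u_k$ commutes with $w_l$ when $k+l\leq n$. The group $B_n\Gamma'$ has the same description with $1\leq k,l\leq n$. Shifting indices gives $B_n\Gamma\cong B_{n-2}\Gamma'*\F_2$. For $n\geq4$, the group $B_{n-2}\Gamma'$ is already a free product of an infinite group with $\F_2$. So $B_n\Gamma$ and $B_{n-2}\Gamma'$ are quasi-isometric, by \cite{PW}.
\end{example}

\subsection{Which Graph Braid Groups Are Commensurable?}
For commensurability, graphs with two essential vertices are no exception.

\begin{theorem}\label{thm:comm}
Let $(\Gamma,n)$ and $(\Gamma',n')$ be stable. If a finite index subgroup of $B_n\Gamma$ is isomorphic to a finite index subgroup of $B_{n'}\Gamma'$, then $n=n'$, the graphs $\Gamma$ and $\Gamma'$ are homeomorphic, and the two indices are equal.
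\end{theorem}

\begin{proof}
Let $\psi:H\to H'$ be the isomorphism, where $H\leq G$ and $H'\leq G'$. It induces a coarsely equivariant quasi-isometry $X\to X'$. Bushy boxes are determined by their ends, so the correspondence of Proposition \ref{prop:boxes} satisfies $(gD)'=\psi(g)D'$ for $g\in H$. Fix corresponding clusters $\C$ and $\C'$, and identify the cores by Proposition \ref{prop:core}(1).

Let $G_\C$ be the stabilizer of $\C$, and put $H_\C=H\cap G_\C$ and $i=[G_\C:H_\C]$. Then $\psi(H_\C)=H'_{\C'}$. Fix nonnegative levels $l_s$ adding up to $N$. Since $G$ permutes the clusters, Lemma \ref{lem:big}(5) shows that $G_\C$ is transitive on the boxes of $\C$ with these levels, and contains their stabilizers. As $D$ runs over representatives of the $H_\C$-orbits of such boxes, the indices $[\operatorname{Stab}_GD:\operatorname{Stab}_HD]$ add up to $i$. Writing $\rho_s(k)=\rho(d(s),e(s);k)$, we obtain
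\begin{equation}\label{eq:euler}
\sum_D|\chi(\operatorname{Stab}_HD)|=i\prod_{s\in V}\rho_s\big(\beta(s)+l_s\big).
\end{equation}
The left side is the same for $H$ and $H'$, and all factors on the right are positive.

Fix $u\in V$, and choose another vertex $v$. Use level $l$ at $u$, level $N-l$ at $v$, and level zero elsewhere. Define the polynomial
$$p(l)=\rho_u\big(\beta(u)+l\big)\,\rho_v\big(\beta(v)+N-l\big),$$
and let $\hat p$ be its counterpart for $\Gamma'$. By \eqref{eq:euler}, $p/\hat p$ takes a single value at $l=0,1,\dots,N$.

We claim that $p/\hat p$ is constant. Up to a positive constant factor,
$$\rho_s(k)=(k-\tau)(k+1)(k+2)\cdots(k+e-2),\qquad \tau=\frac{e-1}{d-2}.$$
Here $0<\tau<\beta(s)$, because $\rho_s(\beta(s))>0$. It follows that
$$\frac{\rho_s(k+1)}{\rho_s(k)}=\frac{(k+e-1)(k+1-\tau)}{(k+1)(k-\tau)}.$$
So each of $p(l+1)/p(l)$ and $\hat p(l+1)/\hat p(l)$ is a quotient of two monic quartics. They agree at $l=0,\dots,N-1$, where no denominator vanishes. Cross-multiplying and subtracting gives a polynomial of degree at most $7$ with $N\geq8$ roots. The two quotients therefore agree identically. Thus the rational function $p/\hat p$ has period $1$, which proves the claim.

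The roots of the second factor of $p$ all exceed $N$. The roots of the first factor are negative. In decreasing order, with all quantities taken at $u$, they are
$$\tau-\beta,\quad -1-\beta,\quad -2-\beta,\quad\dots,\quad 2-e-\beta.$$
This list has $e-1$ terms and is the same for both graphs, so $e=e'$. If $e=2$, then $\delta=b=1$ and $d=3$ in both graphs. If $e\geq3$, the second term gives $\beta=\beta'$. The first then gives $\tau=\tau'$, and so $d=d'$. In either case, $b=d-e$ and $a=e-b-\delta$ agree at $u$. Since $u$ was arbitrary, $\Gamma$ is homeomorphic to $\Gamma'$, and $n=N+\sum\beta(u)=n'$.

Finally, add $|\chi(\operatorname{Stab}_HD)|$ over the $H$-orbits of all bushy boxes. As in \eqref{eq:euler}, the result is $[G:H]$ times a positive number depending only on $\Gamma$ and $n$. Hence $[G:H]=[G':H']$.
\end{proof}

\begin{corollary}
Let $(\Gamma,n)$ and $(\Gamma',n')$ be stable. The following are equivalent:
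\begin{enumerate}
\item $B_n\Gamma\cong B_{n'}\Gamma'$;
\item $PB_n\Gamma\cong PB_{n'}\Gamma'$;
\item $B_n\Gamma$ and $B_{n'}\Gamma'$ are commensurable;
\item $n=n'$ and $\Gamma$ is homeomorphic to $\Gamma'$. \qed
\end{enumerate}
\end{corollary}

\begin{example}
Let $T_j$ be the tree obtained from $T_{min}$ by adding $j$ leaves at the central vertex, and fix $n\geq20$. The groups $B_nT_j$ with $j\geq1$ are all quasi-isometric, and no two of them are commensurable. None is quasi-isometric to $B_nT_{min}$.
\end{example}

\end{document}
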